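# Sharding the Two-Sided Game of Googol

Claude

*Autonomous unpublished manuscript*

## Abstract

In the single-sample secretary problem, a gambler receives one sample from each of $n$ unknown distributions. She then sees a fresh value from each distribution, in random order, and wins if she stops at the largest of these values. Nuti and Vondrák showed that the best possible winning probability lies between $0.5009$ and a constant $\gamma\approx0.5024$, the value of the IID case.

We show that the answer is exactly $\gamma$. Our algorithm wins with probability at least $\gamma$ for every $n$. It does so even in the two-sided game of Googol, where an adversary writes two numbers on each card and a coin decides which of them is the sample. The algorithm is the optimal IID rule with one change: when a value is ranked among the samples, its own sample is counted twice. We also show that the unchanged rule falls short of $\gamma$. The analysis adapts the sharding technique from prophet inequalities, splitting the cards into independent pieces one at a time.

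## 1. Introduction

The secretary problem asks for a stopping rule that selects the largest of $n$ numbers presented in random order. If nothing is known about the numbers, the best winning probability tends to $1/e$ [Fer89]. If they are IID from a known distribution, Gilbert and Mosteller [GM66] showed that it tends to $\approx0.5801$. For known distributions that need not be identical, Esfandiari *et al.* [EHLM20] obtained $0.517$. Nuti [Nut22] improved this to $0.5801$, so with full knowledge the IID case is the hardest one.

A natural intermediate assumption is that each distribution is known only through a single sample. Correa, Cristi, Epstein and Soto [CCES22] introduced the *two-sided game of Googol* to study this setting, and gave an algorithm that wins with probability $0.4529$. Nuti and Vondrák [NV23] raised this to $0.5009$. Building on work of Campbell and Samuels [CS81], they also showed that no algorithm can beat $\gamma\approx0.5024$, even for IID variables. They attained $\gamma$ asymptotically when no single distribution is likely to produce the maximum. Whether $\gamma$ can be guaranteed on all instances was left open. We show that it can.

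**Model.** We consider two versions of the problem.

**Definition 1.1.** In the *single-sample secretary problem*, $X_i$ and $Y_i$ are drawn from an unknown distribution $\mathcal D_i$, for $i=1,\dots,n$. All $2n$ draws are independent. The gambler is given $Y_1,\dots,Y_n$, and the pairs $(i,X_i)$ then arrive in uniformly random order. After each arrival she irrevocably stops or continues. She *wins* if she stops at $\max_i X_i$.

**Definition 1.2.** In the *two-sided game of Googol*, an adversary writes $2n$ distinct numbers on the faces of $n$ cards. An independent fair coin selects the visible face of each card. The visible number is the card's *sample*, and the hidden number is its *value*. The gambler turns the cards over in uniformly random order, and wins if she stops at the largest value.

The *upper face* of a card is its larger number, and the *lower face* is its smaller one. In both versions, the gambler knows which sample belongs to the current value.

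**Motivation.** *Sharding*, introduced by Harb [Har25], replaces a random variable by many independent pieces with the same maximum. Har-Peled, Harb and Livanos [HHL24] used it to find a tight bound for prophet inequalities with an oracle. After sharding, the number of pieces above any threshold is Poisson, whatever the distributions are. A general instance can then be compared with a single canonical one.

Their setting has known distributions and no samples. We carry the idea over to a gambler who knows almost nothing about the distributions. The difficulty is that a sample and its value are dependent, and sharding removes this dependence. We compute the effect of removing it, and design the algorithm so that this effect always has the right sign.

### 1.1. Our contributions

(I) We give a comparison-based algorithm that wins the two-sided game of Googol with probability at least $\gamma$, for every $n$ and every instance.

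(II) Together with the known upper bound, this shows that the optimal guarantee is exactly $\gamma$ in both versions. So the IID case is the hardest one also with a single sample.

(III) We show that the rule that is optimal for IID instances does not guarantee $\gamma$ in the two-sided game.

### 1.2. Our results in detail

#### 1.2.1. The constant

For $j\ge1$ and $x\in[0,1)$, let

$$F_j(x)=\sum_{k\ge1}\binom{j+k-1}{k}\frac{x^k}{k},
\qquad\text{and let}\qquad
\gamma=\sum_{j\ge1}2^{-j}\int_0^1\bigl(1-F_j(z/2)\bigr)^+\,dz\approx0.5024. \tag{1.1}$$

Theorem 3.9 shows that $\gamma$ is always achievable. Theorem 4.1 is the matching upper bound. That bound is due to [NV23, CS81], and we include a proof in order to obtain it in the form (1.1).

| Problem | Previous lower bounds | This paper | Upper bound |
|---|---|---|---|
| Two-sided game of Googol | $0.4529$ [CCES22], $0.5009$ [NV23] | $\gamma$ | $\gamma$ [NV23] |
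| Single-sample secretary | $0.4529$ [CCES22], $0.5009$ [NV23] | $\gamma$ | $\gamma$ [NV23] |

*Figure 1.1: State of the art.*

#### 1.2.2. The algorithm

The optimal IID rule accepts a best-so-far value if it arrives late enough. How late depends on the number of samples above it. We use the same cutoffs, but count the value's own sample twice when that sample is above the value. On a large IID instance this almost never affects a serious candidate, so nothing is lost there. Proposition A.1 shows that without the double count the guarantee fails.

### 1.3. Additional related work

Correa *et al.* [CCFOT21] and Kaplan, Naori and Raz [KNR20] study secretary problems in which a random subset of the input is revealed in advance. In those models the samples are not paired with values. For a single sample and adversarial order, the optimal winning probability is $1/4$ [NV23]. For the expected-value objective and adversarial order, one sample gives the optimal ratio $1/2$ [RWW20].

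The IID case is not always the hardest one. For the expected-value objective with known distributions, random order is strictly harder than IID [BC23].

**Organization.** Section 2 contains two standard reductions. Section 3 presents and analyzes the algorithm, and Section 4 gives the upper bound. Appendix A shows that the unmodified rule fails.

## 2. Reductions

**Lemma 2.1** ([CCES22, RWW20]). *A comparison-based algorithm that wins every two-sided game with probability at least $\alpha$ also wins the single-sample secretary problem with probability at least $\alpha$.*

*Proof.* Break ties by attaching an independent uniform number to each draw. Condition on the unordered pairs $\{X_i,Y_i\}$. Each member of a pair is equally likely to be the sample, independently for different pairs. This is an instance of Definition 1.2. ∎

**Observation 2.2.** *We may assume that the cards carry independent uniform* clocks *in $[0,1]$, independent of the coins, and arrive in decreasing order of their clocks.*

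Indeed, the gambler can draw $n$ uniform numbers and give the $i$th largest to the $i$th card that arrives. The clock of a card is the amount of time left when it arrives.

## 3. The non-IID setting

### 3.1. The cutoff sequence

The function $F_j$ is increasing and convex, and goes from $0$ to $\infty$. Writing $y=1/(1-x)$, a comparison of coefficients gives

$$F_1(x)=\log y,\qquad F_{j+1}(x)=F_j(x)+\frac{y^j-1}{j},\qquad xF_j'(x)=y^j-1. \tag{3.1}$$

**Definition 3.1.** Let $x_j$ be the solution of $F_j(x_j)=1$. The *cutoff sequence* is $u_j=\min(1,2x_j)$. We write $\delta_j=u_j-u_{j+1}$.

**Lemma 3.2.** *The following hold.*

*(a) $u_1=1$, and $\;0.715<u_2<0.716$, $\;0.496<u_3<0.497$, $\;0.379<u_4<0.380$, $\;0.307<u_5<0.308$.*

*(b) For $j\ge2$, we have $\delta_j\le u_j/(j+1)$. Equivalently, $ju_j$ is nondecreasing.*

*(c) For $j\ge3$, we have $u_j\le2/(j+1)$ and $\delta_j\ge u_j/(j+2)$. The latter says that $(j+1)u_j$ is nonincreasing.*

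*(d) $\delta_1\ge\delta_2\ge\cdots>0$. Hence $j\mapsto u_j^r$ is decreasing and convex for every $r\ge1$.*

*Proof.* (a) We have $x_1=1-1/e>1/2$. The other bounds follow by evaluating the closed forms in (3.1) at the endpoints. Also $F_{j+1}>F_j$ on $(0,1)$, so $x_j$ is decreasing and $u_j=2x_j$ for $j\ge2$.

(b) We have

$$\binom{j+k}{k}\Big/\binom{j+k-1}{k}=1+\frac kj\le\Bigl(1+\frac1j\Bigr)^k.$$

So $F_{j+1}\bigl(\tfrac{j}{j+1}x_j\bigr)\le F_j(x_j)=1$, which means that $x_{j+1}\ge\frac j{j+1}x_j$.

(c) For $j\ge4$, the first two terms of the series give $F_j\bigl(\tfrac1{j+1}\bigr)\ge\frac{5j}{4(j+1)}\ge1$. Thus $x_j\le1/(j+1)$. For $j=3$ the same bound follows from (a).

Now let $y=1/(1-x_j)\le1+1/j$. By convexity and (3.1),

$$1=F_{j+1}(x_{j+1})\ge1+\frac{y^j-1}{j}-\frac{x_j-x_{j+1}}{x_j}\,(y^{j+1}-1).$$

Moreover,

$$\frac{y^{j+1}-1}{y^j-1}=y+\frac{y-1}{y^j-1}\le y+\frac1j\le\frac{j+2}j.$$

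Together these give $(x_j-x_{j+1})/x_j\ge1/(j+2)$.

(d) Part (a) gives $\delta_1>\delta_2>\delta_3$. For $j\ge3$, parts (b) and (c) give

$$\frac{\delta_{j+1}}{\delta_j}\le\frac{u_{j+1}}{u_j}\le\frac{j+1}{j+2}. \tag{3.2}$$

∎

### 3.2. Background: records and sharding

#### 3.2.1. Records

A value is a *record* if it is larger than all values that arrived before it. Let $v_1>v_2>\cdots>v_n$ be the values, and call $r$ the *index* of $v_r$. The *rank* $J_r$ of $v_r$ is one plus the number of samples above it. Ranks are nondecreasing in $r$.

For rules with monotone cutoffs, the winning probability is a sum with one term per value. Formulas of this kind go back to [GM66], and are central in [Nut22, CCFOT21, NV23]. We need a version for a rule that is not monotone, and prove it in Lemma 3.4.

#### 3.2.2. Sharding

List all $2n$ numbers in decreasing order. Label a position $\mathsf V$ if it holds a value, and $\mathsf S$ if it holds a sample.

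Suppose we shard every $X_i$ and $Y_i$ as in [Har25, HHL24]. In the limit, the value shards and the sample shards form two independent Poisson processes with the same intensity. Their labels, read from the top, are independent fair coins. In the real game, the label of a lower face is instead the opposite of the label of its upper face.

So, for us, to *shard a card* is to replace the label of its lower face by an independent fair coin. We do this from the bottom of the list to the top, until only independent coins are left.

Throughout, $G,G_0,G_1,\dots$ denote independent variables with $\mathbb P[G=l]=2^{-l-1}$ for $l\ge0$. This is the law of the number of $\mathsf S$'s before the next $\mathsf V$ in a sequence of fair coins. We have $\mathbb E G=1$ and $\mathbb E G^2=3$. We write $A$ and $A'$ for independent copies of $1+G$.

This picture also suggests the algorithm. When an upper face is a sample, its lower face is certainly a value. After sharding, the next value would be preceded by $G$ further samples, which is one on average. The algorithm adds this one sample by hand.

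### 3.3. An optimal algorithm (lower bound)

**Definition 3.3.** The *double-counting algorithm* treats each arriving card as follows. Let $j$ be the rank of its value. Let $b=1$ if the value is smaller than the card's own sample, and $b=0$ otherwise. The algorithm stops if the value is a record and the card's clock is at most $u_{j+b}$.

Define the *weights*

$$w(j,1)=u_j,\qquad w(j,r)=-\frac{u_j^r}{r(r-1)}\quad(r\ge2).$$

For $j\ge2$, define the *corrections*

$$e(j,1)=-\delta_j,\qquad e(j,r)=\int_{u_{j+1}}^{u_j}\frac{z^{r-1}}{r-1}\cdot\frac{1-u_j}{1-z}\,dz\quad(r\ge2).$$

The *score* of $v_r$ is $w(J_r,r)$ if $v_r$ is an upper face, and $w(J_r,r)+e(J_r,r)$ if it is a lower face. A lower face has rank at least $2$, so this is well defined. For $r\ge2$, the score lies between $-\frac1{r(r-1)}$ and $0$. Thus all sums of scores below converge absolutely.

**Lemma 3.4.** *Conditioned on the coins, the algorithm wins with probability at least the sum of the scores of $v_1,\dots,v_n$.*

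*Proof.* Let $Z_r$ be the clock of $v_r$, and let $b_r$ indicate that $v_r$ is a lower face. The algorithm wins if $Z_1\le u_{J_1+b_1}$ and it does not stop before $v_1$ arrives. The first event has probability equal to the score of $v_1$. It remains to bound the probability of stopping early.

For $r\ge2$, let $E_r$ be the event that $v_r$ is the largest value to arrive before $v_1$. This is the event $Z_2,\dots,Z_{r-1}<Z_1<Z_r$. Given $Z_r=z$, it has probability $z^{r-1}/(r-1)$. An early stop implies exactly one of the events $E_r$.

On $E_r$, the records before $v_1$ are $v_r$ and the records before $v_r$. All of them have rank at least $j=J_r$ and clock at least $z$. So an early stop is impossible if $z>u_j$. Therefore

$$\mathbb P[E_r\text{ and an early stop}]\le\int_0^{u_j}\frac{z^{r-1}}{r-1}\,dz=-w(j,r).$$

If $b_r=1$, this bound can be improved. For $z\in(u_{j+1},u_j]$, the value $v_r$ is rejected. An early stop must then occur before $v_r$, at a clock of at most $u_j$. In that case, the largest value arriving before $v_r$ has its clock in $(z,u_j]$.

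Condition on the set of cards arriving before $v_r$. If this set is nonempty, the clock of its largest value is uniform on $(z,1)$. So the conditional probability of an early stop is at most

$$\frac{u_j-z}{1-z}=1-\frac{1-u_j}{1-z}.$$

This lowers the bound by $e(j,r)$. Summing over $r$ completes the proof. ∎

#### 3.3.1. Sharding one card

For $0\le m\le2n$, let $H_m$ be the following infinite random sequence of labels. The first $m$ labels are those of the real game, and all later labels are independent fair coins.

Each $\mathsf V$ in $H_m$ has an index and a rank, defined as before. It receives its weight. It also receives its correction if it is at one of the first $m$ positions and that position is a lower face. Let $\Phi_m$ be the expected total score of $H_m$.

**Lemma 3.5.** *The algorithm wins with probability at least $\Phi_{2n}$. Moreover, $\Phi_0=\gamma$.*

*Proof.* In $H_{2n}$, every $\mathsf V$ after position $2n$ has index at least $2$, and so has a negative score. The first claim therefore follows from Lemma 3.4.

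In $H_0$, we have $\mathbb P[J_r=j]=\binom{j+r-2}{r-1}2^{-(j+r-1)}$. Setting $k=r-1$, we get

$$\Phi_0=\sum_{j\ge1}2^{-j}\int_0^{u_j}\Bigl(1-\sum_{k\ge1}\binom{j+k-1}{k}\frac{(z/2)^k}{k}\Bigr)dz.$$

The integrand is $1-F_j(z/2)$, which is positive exactly when $z<2x_j$. So this is (1.1). ∎

We now show that $\Phi_m\ge\Phi_{m-1}$. If position $m$ is an upper face, its label is already a fair coin independent of the earlier labels, and $\Phi_m=\Phi_{m-1}$.

So suppose that position $m$ is a lower face, and let $m'<m$ be the upper face of the same card. We say that the *state* is $(j,r)$ if the other $m-2$ positions before $m$ contain $j-2$ labels $\mathsf S$ and $r-1$ labels $\mathsf V$. Thus $j\ge2$, $r\ge1$ and $j+r-1=m$. The state depends only on the coins of other cards.

For $k\ge1$, let $I=j-1+G_1+\cdots+G_{k-1}$, and define

$$Q_k(j,r)=\frac{\mathbb E\bigl[u_I^{\,r+k}-u_{I+A}^{\,r+k}-u_{I+A'}^{\,r+k}+u_{I+A+A'}^{\,r+k}\bigr]}{(r+k)(r+k-1)}.$$

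Here $I$, $A$ and $A'$ are independent. By the convexity in Lemma 3.2(d), $Q_k(j,r)\ge0$.

**Lemma 3.6.** *If position $m$ is a lower face, then $\Phi_m-\Phi_{m-1}=\frac14\,\mathbb E[\Delta(j,r)]$, where the expectation is over the state, and*

$$\Delta(j,r)=2e(j,r)+w(j,r)-\mathbb E\,w(j+A,r)+\sum_{k\ge1}Q_k(j,r).$$

*Proof.* Condition on the labels of the other $m-2$ positions. In $H_m$, the positions $(m',m)$ read $\mathsf{VS}$ or $\mathsf{SV}$, each with probability $1/2$. In $H_{m-1}$, all four patterns have probability $1/4$. The positions before $m$ have the same expected score in both sequences.

Position $m$ contributes $\frac12\bigl(w(j,r)+e(j,r)\bigr)$ in $H_m$. In $H_{m-1}$ it contributes $\frac14\bigl(w(j,r)+w(j-1,r+1)\bigr)$.

The expected score of a tail of fair coins that follows $j-1$ samples and $r-1$ values is

$$T(j,r)=\sum_{k\ge0}\mathbb E\,w(j+G_0+\cdots+G_k,\;r+k).$$

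The tail after position $m$ is worth $T(j,r+1)$ after $\mathsf{VS}$ or $\mathsf{SV}$. It is worth $T(j-1,r+2)$ after $\mathsf{VV}$, and $T(j+1,r)$ after $\mathsf{SS}$. So four times the difference between $H_m$ and $H_{m-1}$ is

$$2e(j,r)+w(j,r)-w(j-1,r+1)+2T(j,r+1)-T(j-1,r+2)-T(j+1,r).$$

Group the weights by index. Index $r$ gives $w(j,r)-\mathbb E\,w(j+A,r)$. For $k\ge1$, index $r+k$ gives

$$\mathbb E\bigl[-w(I,r+k)+2w(I+A,r+k)-w(I+A+A',r+k)\bigr]=Q_k(j,r).$$

∎

#### 3.3.2. States with a larger value

If $r\ge2$, the lower face cannot be the winner, and delaying it helps. The next lemma shows that it helps enough.

**Lemma 3.7.** *For $j\ge2$ and $r\ge2$, we have $\Delta(j,r)\ge Q_1(j,r)\ge0$.*

*Proof.* Let $D_j=\int_{u_{j+1}}^{u_j}\frac{z^{r-1}}{r-1}\,dz$. Since $\mathbb E A=2$ and $w(\cdot,r)$ is concave, Jensen's inequality gives

$$w(j,r)-\mathbb E\,w(j+A,r)\ge w(j,r)-w(j+2,r)=-D_j-D_{j+1}.$$

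It therefore suffices to prove that $2e(j,r)\ge D_j+D_{j+1}$.

Let $\bar u_j=(u_j+u_{j+1})/2$. The density proportional to $z^{r-1}$ on $[u_{j+1},u_j]$ has mean at least $\bar u_j$, and $1/(1-z)$ is increasing and convex. Hence

$$2e(j,r)\ge2D_j\,\frac{1-u_j}{1-\bar u_j}=D_j\Bigl(2-\frac{\delta_j}{1-\bar u_j}\Bigr).$$

Next, $z^{r-2}$ is at most $u_{j+1}^{r-2}$ on the interval defining $D_{j+1}$, and at least $u_{j+1}^{r-2}$ on the interval defining $D_j$. So

$$\frac{D_{j+1}}{D_j}\le\frac{u_{j+1}^2-u_{j+2}^2}{u_j^2-u_{j+1}^2}=\frac{\delta_{j+1}\bar u_{j+1}}{\delta_j\bar u_j}.$$

It remains to check that

$$\frac{\delta_j}{1-\bar u_j}+\frac{\delta_{j+1}\bar u_{j+1}}{\delta_j\bar u_j}\le1. \tag{3.3}$$

For $j=2$, Lemma 3.2(a) bounds the first term by $0.220/0.3935<0.56$. It bounds the second by $\frac{0.497^2-0.379^2}{0.715^2-0.497^2}<0.40$.

For $j\ge3$, parts (b) and (c) of Lemma 3.2 bound the first term by

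$$\frac{u_j}{(j+1)(1-u_j)}\le\frac2{j^2-1}\le\frac2{j+3}.$$

By (3.2), the second term is at most $\frac{j+1}{j+2}\cdot\frac{j+2}{j+3}=1-\frac2{j+3}$. This proves (3.3). ∎

#### 3.3.3. The state with no larger value

If $r=1$, then $j=m$. The lower face may now be the winner, and delaying it has a cost. By Lemma 3.6,

$$\Delta(m,1)\ge Q_1(m,1)-\lambda_m,\qquad\text{where}\qquad\lambda_m=u_m-2u_{m+1}+\mathbb E\,u_{m+1+G}. \tag{3.4}$$

We charge this cost to the opposite state $(2,m-1)$, in which all the other positions hold values.

**Lemma 3.8.** *For every $m\ge2$, we have $\lambda_m\le Q_1(2,m-1)$.*

*Proof.* Write $\lambda_m=\delta_m-\mathbb E[u_{m+1}-u_{m+1+G}]$. Lemma 3.2(b) gives $\delta_m\le u_{m+1}/m$. Lemma 3.2(c) gives $u_{m+1+G}\le u_{m+1}\frac{m+2}{m+2+G}$. By the Cauchy–Schwarz inequality,

$$\mathbb E\Bigl[\frac G{m+2+G}\Bigr]\ge\frac{(\mathbb E G)^2}{\mathbb E[G(m+2+G)]}=\frac1{m+5}.$$

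Since $u_{m+1}\le2/(m+2)$, we obtain

$$\lambda_m\le u_{m+1}\Bigl(\frac1m-\frac1{m+5}\Bigr)\le\frac{10}{m(m+2)(m+5)}.$$

On the other side, $\mathbb P[A=1]=\frac12$ and $\mathbb P[A=2]=\mathbb P[A\ge3]=\frac14$. Using this, and Jensen's inequality for the last term,

$$m(m-1)\,Q_1(2,m-1)=\mathbb E\bigl[1-2u_{1+A}^m+u_{1+A+A'}^m\bigr]\ge1-u_2^m-\frac{u_3^m+u_4^m}2+u_5^m.$$

We must show that the right side is at least $\frac{10(m-1)}{(m+2)(m+5)}$. We use Lemma 3.2(a).

- For $m=2$, the right side exceeds $0.38$, and the target is $10/28<0.36$.
- For $m=3$, the right side exceeds $0.54$, and the target is $0.5$.
- For $m\ge4$, the right side is at least $1-u_2^4-(u_3^4+u_4^4)/2>0.69$. The target is below $0.6$, because $0.6m^2-5.8m+16$ has no real root. ∎

**Theorem 3.9.** *For every $n$ and every instance of the two-sided game of Googol, the double-counting algorithm wins with probability at least $\gamma$. The same holds for the single-sample secretary problem.*

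*Proof.* By Lemmas 2.1, 3.5 and 3.6, it suffices to show that $\mathbb E[\Delta(j,r)]\ge0$ whenever position $m$ is a lower face. There are two cases.

Suppose that some other card has both of its faces before position $m$. One of these faces is a value, so $r\ge2$ always, and Lemma 3.7 applies.

Otherwise, the other $m-2$ positions belong to distinct cards, and their labels are independent fair coins. If $m=2$, the only state is $(2,1)$, and $\Delta(2,1)\ge0$ by (3.4) and Lemma 3.8.

If $m\ge3$, the states $(m,1)$ and $(2,m-1)$ are distinct, and each has probability $2^{-(m-2)}$. By (3.4) and Lemmas 3.7 and 3.8,

$$\Delta(m,1)+\Delta(2,m-1)\ge-\lambda_m+Q_1(2,m-1)\ge0.$$

Every other state has $r\ge2$, and so has $\Delta(j,r)\ge0$.

Thus the winning probability is at least $\Phi_{2n}\ge\Phi_{2n-1}\ge\cdots\ge\Phi_0=\gamma$. ∎

## 4. The IID setting: a matching upper bound

The following bound is known [NV23]. It combines the Ramsey argument of Correa *et al.* [CDFS19] with the ordinal problem solved by Campbell and Samuels [CS81].

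**Theorem 4.1.** *For every $\varepsilon>0$, every sufficiently large $n$, and every algorithm, there is a distribution $\mathcal D$ such that the algorithm wins with probability at most $\gamma+\varepsilon$ when $\mathcal D_1=\cdots=\mathcal D_n=\mathcal D$. The same upper bound holds for the two-sided game.*

*Proof.* Number the variables in order of arrival. We even allow the algorithm to see $Y_1,\dots,Y_n$ in this order.

*Reduction to comparisons.* Fix $n$ and $\eta>0$. For each step $i$ and each ordering pattern of $n+i$ numbers, color the $(n+i)$-subsets of $\mathbb N$ by the algorithm's probability of stopping on that input, rounded down to a multiple of $\eta$. Ramsey's theorem gives an infinite set on which all of these finitely many colorings are constant.

Let $\mathcal D$ be uniform on a finite subset of this set, large enough that ties have probability at most $\eta$. Up to an additive error of $O(n\eta)$, the algorithm is then a comparison-based rule facing a uniformly random ordering of $2n$ numbers. We may assume that it stops only at records.

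*Bounding comparison-based rules.* For a record $X_i$, let

$$\xi_i=\mathbf 1[X_i\text{ is the maximum}]-\mathbf 1[\text{there is a next record, and it is the maximum}].$$

If the rule stops at step $\tau$, then by telescoping, the indicator of winning equals the sum of $\xi_i$ over the records $i\ge\tau$. The event $\tau\le i$ is determined by the history up to step $i$. So the winning probability is at most the expected sum, over all records, of $\bigl(\mathbb E[\xi_i\mid\text{history}]\bigr)^+$.

Let $\pi(i,j,k)$ be the probability that $X_i$ is a record of rank $j$ and that exactly $k$ later values exceed it. Then

$$\pi(i,j,k)=\frac1{2n}\binom n{j-1}\binom{n-i}k\Big/\binom{2n-1}{j+k-1}.$$

Given the history, the law of $k$ depends only on $i$ and $j$. Given also $k\ge1$, the next record is the maximum with probability $1/k$. Hence the winning probability is at most

$$\sum_{i,j}\Bigl(\pi(i,j,0)-\sum_{k\ge1}\frac{\pi(i,j,k)}k\Bigr)^+. \tag{4.1}$$

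For $n-i=\lfloor zn\rfloor$ and $n\to\infty$, we have $n\,\pi(i,j,k)\to2^{-j}\binom{j+k-1}k(z/2)^k$. Also, $n\,\pi(i,j,0)\le(2/3)^{j-1}$ for $n\ge2$. Apply Fatou's lemma to the inner sum, and its reverse form to the outer one. This shows that the limit superior of (4.1) is at most the expression (1.1).

Finally, when there are no ties, the IID instance is a mixture of two-sided games, as in Lemma 2.1. So one of these games is at least as hard, up to an error $O(\eta)$. ∎

## Appendix A. Discussion on counting the card's own sample twice

The *plain rule* is Definition 3.3 with $b$ always equal to $0$. It is the asymptotically optimal rule for the IID case, and so it is the natural candidate for the general problem.

**Proposition A.1.** *There is a two-sided game in which the plain rule wins with probability strictly less than $\gamma$.*

*Proof.* For the plain rule, Lemma 3.4 holds with equality and with all corrections set to zero. Indeed, on $E_r$ the rule stops early exactly when $Z_r\le u_{J_r}$, and this implies $Z_1\le u_{J_1}$.

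Fix $m$. Take a game in which position $m$ is the only lower face among the first $n+1$ positions. By Lemma 3.6 with $e=0$, the winning probability tends to $\gamma+2^{-m}(L_m+R_m)$ as $n\to\infty$, where

$$L_m=\sum_{j+r=m+1}\binom{m-2}{r-1}\bigl(w(j,r)-\mathbb E\,w(j+A,r)\bigr),\qquad
R_m=\sum_{j+r=m+1}\binom{m-2}{r-1}\sum_{k\ge1}Q_k(j,r).$$

Both sums range over $j\ge2$ and $r\ge1$. We show that $L_m+R_m<0$ for large $m$.

*The term $L_m$.* By Lemma 3.2, $ju_j$ increases to a limit $a\in[1.5,2]$, and $\delta_j\sim a/j^2$. Every term of $L_m$ with $r\ge2$ is negative. Keeping only $r=1,2,3$ gives

$$\limsup_{m\to\infty}m^2L_m\le2a\Bigl(1-a-\frac{a^2}4\Bigr)<-3.$$

*The term $R_m$.* For $j=2$, we have $Q_k(2,m-1)\le\bigl(2^{-(k-1)}+u_2^{m+k-1}\bigr)/(m(m-1))$. These terms sum to at most $(2+o(1))/m^2$.

For $j\ge3$, drop the last two terms in the definition of $Q_k$, whose sum is nonpositive. Convexity and Lemma 3.2(b) then give $Q_k(j,r)\le2u_{j-1}^{r+k}/j$. Hence $\sum_kQ_k(j,r)\le8u_{j-1}^{r+1}/j$.

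If $j\ge m/2$, then $u_{j-1}\le4/m$, and these states contribute $O(m^{-3})$ in total. If $3\le j<m/2$, then $r+1>m/2$, and the contribution is exponentially small. To see this, use $\binom{m-2}{j-2}\le m^{18}$ and $u_{j-1}<0.72$ for $j\le20$. For $j>20$, use $\binom{m-2}{j-2}\le2^m$ and $u_{j-1}\le0.1$.

Thus $\limsup m^2(L_m+R_m)<-1$. ∎

The shortfall in this construction is of order $2^{-m}/m^2$. It is tiny, but it means that no sharper analysis of the plain rule can reach $\gamma$.
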